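# A short proof of Cook's limit theorems for testing predictors in sliced inverse regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cook (2004) found the limiting null distributions of two statistics for testing predictor contributions in sufficient dimension reduction, one marginal and one conditional on the structural dimension. We prove both theorems under their original hypotheses. The first follows from an exact least squares identity. For the second, we transpose the problem and trap the statistic between two quadratic forms with the same limit. No limit theory for singular values, and no central limit theorem for the full matrix of standardized slice means, is needed.

## 1. The theorems

Let $(X_i,Y_i)$, $i\le n$, be independent copies of $(X,Y)$. Assume that $X\in\mathbb R^p$ has finite fourth moments and covariance $\Sigma>0$, and that $Y\in\{1,\dots,h\}$ has $f_y=\Pr(Y=y)>0$. Let $J\in\mathbb R^h$ have entries $1\{Y=y\}$, and put

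$$
Z=\Sigma^{-1/2}(X-EX),\qquad D=\operatorname{diag}(\sqrt{f_y}),\qquad \mu=E(ZJ^T)D^{-1}.
$$

Thus $\mu$ is the $p\times h$ matrix with columns $\sqrt{f_y}\,E(Z\mid Y=y)$. The population regression of $J$ on $X$ has coefficient and residual

$$
\beta=\Sigma^{-1/2}E(ZJ^T),\qquad \varepsilon=J-EJ-\beta^T(X-EX).
$$

By construction, $E\varepsilon=0$ and $E(X\varepsilon^T)=0$.

Let $\mathcal S$ be the central subspace in the $Z$ scale, which is assumed to exist. It is the smallest subspace whose orthogonal projection $P_{\mathcal S}$ makes $Y$ and $Z$ conditionally independent given $P_{\mathcal S}Z$. Write $d=\dim\mathcal S$.

The hypothesis is specified by a $p\times r$ matrix $a$ of rank $r$, for example one that selects $r$ predictors. Put

$$
\alpha=\Sigma^{-1/2}a\,(a^T\Sigma^{-1}a)^{-1/2},\qquad\text{so that }\alpha^T\alpha=I_r .
$$

Cook's conditions are:

- **(H) Coordinate hypothesis:** $\alpha^TP_{\mathcal S}=0$.
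- **(C1) Linearity:** $E(Z\mid P_{\mathcal S}Z)=P_{\mathcal S}Z$.
- **(C2) Coverage:** the columns of $\mu$ span $\mathcal S$.

Write $S_{UV}=n^{-1}\sum_i(U_i-\bar U)(V_i-\bar V)^T$ and $\hat\Sigma=S_{XX}$. Define $\hat\alpha$ and $\hat D$ by substituting $\hat\Sigma$ and the sample slice proportions. We work on the event that $\hat\Sigma$ and $\hat D$ are invertible, whose probability tends to one. Set

$$
\hat\mu=\hat\Sigma^{-1/2}S_{XJ}\hat D^{-1},\qquad 
\hat Q=I_p-\hat\alpha\hat\alpha^T,\qquad 
R_n=\sqrt n\,\hat\alpha^T\hat\mu .
$$

Here $\hat\mu$ is Cook's $\mathbb Z_n$. By the law of large numbers, $\hat\Sigma,\hat D,\hat\alpha,\hat\mu$ are consistent.

Let $\|\cdot\|$ be the Frobenius norm, and let $s_m(K)$ be the sum of the $m$ largest eigenvalues of a symmetric matrix $K$. The marginal and conditional statistics [2, (11) and (17)] are

$$
T_n(\mathcal H)=\|R_n\|^2,\qquad 
T_n(\mathcal H\mid d)=n\{s_d(\hat\mu\hat\mu^T)-s_d(\hat Q\hat\mu\hat\mu^T\hat Q)\}.
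$$

For a covariance matrix $\Omega$ with eigenvalues $\omega_i$, let $\mathcal W(\Omega)$ be the law of $\sum_i\omega_i\chi_i^2(1)$ with independent summands. Diagonalizing $\Omega$ shows that this is the law of the squared length of an $N(0,\Omega)$ vector.

**Theorem 1** (Cook [2, Theorem 1]). *Under (H) and (C1), $\operatorname{vec}R_n\Rightarrow N(0,\Omega)$ and $T_n(\mathcal H)\Rightarrow\mathcal W(\Omega)$, where*

$$
\Omega=E\big(D^{-1}\varepsilon\varepsilon^TD^{-1}\otimes\alpha^TZZ^T\alpha\big).
$$

Under (C2), $\mu$ has rank $d$. Let the columns of the $h\times d$ matrix $\Psi$ be orthonormal right singular vectors of $\mu$ for its positive singular values.

**Theorem 2** (Cook [2, Theorem 2]). *Under (H), (C1) and (C2), $\operatorname{vec}(R_n\Psi)\Rightarrow N(0,\Omega_d)$ and $T_n(\mathcal H\mid d)\Rightarrow\mathcal W(\Omega_d)$, where*

$$
\Omega_d=E\big(\Psi^TD^{-1}\varepsilon\varepsilon^TD^{-1}\Psi\otimes\alpha^TZZ^T\alpha\big).
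$$

## 2. Earlier proofs and what is new

Cook proves Theorem 1 by importing an asymptotic expansion for least squares estimators from Li, Cook and Chiaromonte [9]. His proof of Theorem 2 [2, Sections 3.2, 6.1, 6.2 and A.7] starts by writing $T_n(\mathcal H\mid d)$ as $T_n(\mathcal H)$ minus a difference of two sums of *trailing* eigenvalues. It then uses:

1. the asymptotic normality result of Bura and Cook [1] for $\hat\mu$;
2. the Eaton–Tyler theorem [5] on singular values of random matrices, once for each sum;
3. the structure of the singular subspaces of $\mu$ under (H), to compare the two sums (his Propositions 2 and 3 and equation (19));
4. a matching decomposition of $T_n(\mathcal H)$, to cancel the unwanted terms (his Proposition 5).

Portier and Delyon [12] later derived the limit law of trailing-eigenvalue statistics without the Eaton–Tyler theorem. Their argument still starts from a central limit theorem for the whole matrix. Used in Cook's proof, it would simplify item 2 and leave the other three. This is the simplest earlier route to the full Theorem 2 that I know.

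Other related work treats different statistics or special cases. Cook and Ni [3] obtain chi-squared predictor tests from an optimally weighted discrepancy. Yu, Zhu and Wen [15] propose two other conditional statistics, and Portier [11] studies Cramér–von Mises analogues. Zhong et al. [16] and Jiang and Liu [7] study the eigenvalue increments from adding one predictor, under a constant conditional variance assumption. Yu, Dong and Zhu [14] study the corresponding trace increment.

**What is new is the proof.** For Theorem 2, all four items above are replaced by the finite-sample inequality (3) and a compactness argument. For Theorem 1 the gain is smaller: we keep Cook's idea of using the residual $\varepsilon$, but replace the imported expansion by the exact identity (1). The only limit theorems used are the law of large numbers, the i.i.d. central limit theorem, and the Slutsky and continuous mapping theorems.

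The ingredients are classical. Section 3 uses Li's argument for sliced inverse regression [10] and the usual formula for the least squares error, as in White [13]. Section 4 uses Ky Fan's maximum principle [6] and the exchange of maximizers familiar from envelope theorems [4, 8]. We prove what we use of each.

## 3. Proof of Theorem 1

Conditional independence and (C1) give $E(Z\mid Y,P_{\mathcal S}Z)=P_{\mathcal S}Z$. Hence $E(ZJ^T)=P_{\mathcal S}E(ZJ^T)$. Since (H) says that $a^T\Sigma^{-1/2}P_{\mathcal S}=0$, we get $a^T\beta=0$.

The definition of $\varepsilon$ gives $S_{XJ}=\hat\Sigma\beta+S_{X\varepsilon}$. The first term contributes nothing to $R_n$, because

$$
\hat\alpha^T\hat\Sigma^{-1/2}\,\hat\Sigma\beta=(a^T\hat\Sigma^{-1}a)^{-1/2}a^T\beta=0 .
$$

Therefore, exactly,

$$
R_n=\hat\alpha^T\hat\Sigma^{-1/2}\,(\sqrt n\,S_{X\varepsilon})\,\hat D^{-1}. \tag{1}
$$

The middle factor is

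$$
\sqrt n\,S_{X\varepsilon}=n^{-1/2}\sum_i(X_i-EX)\varepsilon_i^T-\sqrt n(\bar X-EX)\,\bar\varepsilon^T .
$$

The summands are i.i.d., centered and square integrable, and the last term is $O_p(1)o_p(1)$. By the central limit theorem and Slutsky's theorem, $R_n$ converges in law to a centered Gaussian matrix with the same covariance as $\alpha^TZ\varepsilon^TD^{-1}$. Since

$$
\operatorname{vec}(\alpha^TZ\varepsilon^TD^{-1})=D^{-1}\varepsilon\otimes\alpha^TZ,
$$

that covariance is $\Omega$. Taking squared norms completes the proof. ∎

## 4. Proof of Theorem 2

**Ky Fan's principle.** *Let $K$ be a symmetric $h\times h$ matrix with eigenvalues $\lambda_1\ge\dots\ge\lambda_h$ and orthonormal eigenvectors $v_j$, and let $1\le m<h$. The maximum of $\operatorname{tr}(KP)$ over orthogonal projections $P$ of rank $m$ is $s_m(K)$. It is attained at the projection onto $\operatorname{span}(v_1,\dots,v_m)$, and only there if $\lambda_m>\lambda_{m+1}$.*

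*Proof.* The numbers $t_j=\|Pv_j\|^2$ lie in $[0,1]$ and sum to $m$. With $c=(\lambda_m+\lambda_{m+1})/2$,

$$
s_m(K)-\operatorname{tr}(KP)=\sum_{j\le m}(\lambda_j-c)(1-t_j)+\sum_{j>m}(c-\lambda_j)t_j .
$$

Every term is nonnegative, and all vanish at the stated projection. If $\lambda_m>\lambda_{m+1}$, their vanishing forces $t_1=\dots=t_m=1$. ∎

We now prove Theorem 2. The case $d=0$ is trivial, so assume $d\ge1$. With $g=(\sqrt{f_y})_{y\le h}$ we have $\mu g=EZ=0$, so $d<h$.

**Step 1: transpose.** Put $K_n=\hat\mu^T\hat\mu$ and $K_n'=\hat\mu^T\hat Q\hat\mu$. For any matrix $A$, the products $AA^T$ and $A^TA$ have the same nonzero eigenvalues. Hence

$$
T_n(\mathcal H\mid d)=n\{s_d(K_n)-s_d(K_n')\},\qquad n(K_n-K_n')=R_n^TR_n. \tag{2}
$$

**Step 2: exchange maximizers.** Let $P_n$ and $P_n'$ project onto $d$ leading eigenvectors of $K_n$ and $K_n'$, respectively. By Ky Fan's principle,

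$$
s_d(K_n)=\operatorname{tr}(K_nP_n)\ge\operatorname{tr}(K_nP_n'),\qquad 
s_d(K_n')=\operatorname{tr}(K_n'P_n')\ge\operatorname{tr}(K_n'P_n).
$$

Subtracting and using (2) gives

$$
\boxed{\ \|R_nP_n'\|^2\ \le\ T_n(\mathcal H\mid d)\ \le\ \|R_nP_n\|^2.\ } \tag{3}
$$

**Step 3: pass to the limit.** The matrix $K=\mu^T\mu$ has rank $d$. So $\Pi=\Psi\Psi^T$ is the unique maximizer of $\operatorname{tr}(KP)$ on the compact set of rank-$d$ orthogonal projections.

Suppose that $L_k\to K$ and that $\Pi_k$ maximizes $\operatorname{tr}(L_kP)$ on this set. Every limit point of $\Pi_k$ maximizes $\operatorname{tr}(KP)$, so $\Pi_k\to\Pi$. Thus all maximizers for matrices near $K$ are near $\Pi$.

Now $\hat\mu\to\mu$ and $R_n=O_p(1)$, so by (2) both $K_n$ and $K_n'$ tend to $K$ in probability. Hence both $P_n$ and $P_n'$ tend to $\Pi$ in probability, and (3) yields

$$
T_n(\mathcal H\mid d)=\|R_n\Pi\|^2+o_p(1)=\|R_n\Psi\|^2+o_p(1). \tag{4}
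$$

By Theorem 1, $\operatorname{vec}(R_n\Psi)=(\Psi^T\otimes I_r)\operatorname{vec}R_n$ has a centered normal limit with covariance

$$
(\Psi^T\otimes I_r)\,\Omega\,(\Psi\otimes I_r)=\Omega_d .
$$

Together with (4), this proves Theorem 2. ∎

The proof allows repeated positive singular values of $\mu$, and it allows $\Omega$ and $\Omega_d$ to be singular.

## 5. Complements

Nothing in this section is needed for the proofs above.

### Why transposing helps

The difference $\hat\mu\hat\mu^T-\hat Q\hat\mu\hat\mu^T\hat Q$ of the original $p\times p$ matrices contains cross terms of order $n^{-1/2}$. The statistic measures an eigenvalue change of order $n^{-1}$, which is therefore a second-order effect. After transposing, the two matrices differ by exactly $R_n^TR_n/n$, and a first-order comparison suffices.

As a result, the derivation of (4) needs only $\hat\mu\to\mu$, at any rate, and $R_n=O_p(1)$. Under those assumptions alone, the two trailing sums in Cook's proof need not have limits. For a purely matrix example, take $d=1$, $\hat\alpha=(0,0,1)^T$ and

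$$
\hat\mu=\begin{pmatrix}1&0\\0&n^{-1/4}\\ u\,n^{-1/2}&v\,n^{-1/2}\end{pmatrix}.
$$

Both trailing sums, multiplied by $n$, are at least $\sqrt n$. Yet (4) applies and gives the limit $u^2$. So the present argument does not implicitly rely on limit laws for those sums.

### Cook's simplified limits

**Corollary** ([2, Corollaries 1, 3 and 4]). *In addition to (H), (C1) and (C2), assume that $\operatorname{Var}(Z\mid P_{\mathcal S}Z)=I_p-P_{\mathcal S}$. Let $\lambda_1,\dots,\lambda_d$ be the positive eigenvalues of $\mu^T\mu$, in the order of the columns of $\Psi$. Then*

$$
\Omega=(I_h-gg^T-\mu^T\mu)\otimes I_r,\qquad \Omega_d=\operatorname{diag}(1-\lambda_j)\otimes I_r .
$$

*Moreover, with all chi-squared variables independent,*

$$
\big(T_n(\mathcal H\mid d),\ T_n(\mathcal H)-T_n(\mathcal H\mid d)\big)\Rightarrow
\Big(\sum_{j=1}^d(1-\lambda_j)\chi_j^2(r),\ \chi^2\big(r(h-d-1)\big)\Big).
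$$

*Proof.* We have $D^{-1}(J-EJ)=\mu^TZ+D^{-1}\varepsilon$, with uncorrelated summands. Taking covariances gives

$$
V:=\operatorname{Var}(D^{-1}\varepsilon)=I_h-gg^T-\mu^T\mu .
$$

Since $\mu=P_{\mathcal S}\mu$, the residual $\varepsilon$ is a function of $(Y,P_{\mathcal S}Z)$. Given this pair, $\alpha^TZ$ has mean $0$ and covariance $I_r$. Hence $\Omega=V\otimes I_r$.

The matrix $V$ has eigenvalue $1-\lambda_j$ on the $j$th column of $\Psi$, eigenvalue $0$ on $g$, and eigenvalue $1$ on the remaining $h-d-1$ dimensions. This gives $\Omega_d$. In this orthonormal eigenbasis, the columns of the Gaussian limit of $R_n$ are independent, and each has covariance $I_r$ times its eigenvalue. By (4), the two statistics equal $\|R_n\Pi\|^2$ and $\|R_n(I_h-\Pi)\|^2$ up to $o_p(1)$, which gives the joint limit. ∎

### An underspecified dimension

Cook [2, Section 7.3] examines by simulation the effect of using the wrong dimension. Let $\lambda_1\ge\dots\ge\lambda_h$ be the eigenvalues of $\mu^T\mu$. Section 4 used (C2) only to obtain the gap $\lambda_d>\lambda_{d+1}$.

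The same proof therefore applies, under (H) and (C1) alone, to any working dimension $m$ with $\lambda_m>\lambda_{m+1}$. It gives

$$
T_n(\mathcal H\mid m)\Rightarrow\mathcal W\big((\Psi_m^T\otimes I_r)\,\Omega\,(\Psi_m\otimes I_r)\big),
$$

where $\Psi_m$ contains $m$ leading right singular vectors of $\mu$.
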